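\documentclass[12pt,reqno]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\ram}[1]{\hat{R}({#1})}
\newcommand{\ff}{\mathcal F}
\newcommand{\cc}{\mathcal C}
\newcommand{\val}{\operatorname{val}}

\begin{document}

\title{Sharper bounds for size-Ramsey numbers of cycles versus a path}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\cc$ be the family of all cycles, and let $\cc_{\le \ell}$ consist of those of length at most $\ell$. The size-Ramsey number $\ram{\cc_{\le \ell},P_n}$ is the least number of edges in a graph in which every red-blue edge colouring contains a red member of $\cc_{\le \ell}$ or a blue path on $n$ vertices. We prove that
$\frac{14}{5}n-O(\sqrt n)\le \ram{\cc,P_n}\le \ram{\cc_{\le \alpha n},P_n}\le \frac{27}{7}n+O(1)$
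for every fixed $\alpha>0$. The best previous constants, due to Bal and Schudrich, were $2.066\ldots$ and $3.947\ldots$. The upper bound settles a problem left open by them, and its leading constant is optimal for cubes of paths.
\end{abstract}

\maketitle

\section{Introduction}

Given a family of graphs $\ff$ and graphs $G$ and $H$, the notation $G\to(\ff,H)$ means that, however the edges of $G$ are coloured red and blue, some member of $\ff$ appears in red or $H$ appears in blue. The \emph{size-Ramsey number}, which goes back to Erd\H{o}s, Faudree, Rousseau, and Schelp~\cite{EFRS}, is
\[
\ram{\ff,H}=\min\{|E(G)| : G\to(\ff,H)\}.
\]

Even for the path $P_n$ on $n$ vertices, leading constants have been hard to find. Beck~\cite{B83} proved that $\ram{\{P_n\},P_n}$ is linear in $n$. After many improvements, this number is known to lie between $(3.75-o(1))n$~\cite{BD} and $74n$~\cite{DP} for large $n$.

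\smallskip

Let $\cc$ be the family of all cycles and $\cc_{\le\ell}$ the family of cycles of length at most $\ell$. Dudek, Khoeini, and Pra\l{}at~\cite{DKP} began the study of these families versus a path. They proved that $2.00365n\le\ram{\cc_{\le n},P_n}\le 31n$ for large $n$, with the upper bound coming from random regular graphs. Bal and Schudrich~\cite{BS} strengthened both inequalities to
\[
\Big(2+\frac{43}{651}\Big)n-O(1)\le\ram{\cc,P_n}\le\ram{\cc_{\le 8},P_n}\le\frac{75}{19}n+O(1),
\]
and to our knowledge these are the best bounds so far. Their upper bound uses the cube of a path, in which a computer search finds a blue path through a fraction $19/25$ of the vertices. They observed that this fraction cannot exceed $7/9$, and left open whether $7/9$ can be reached.

\smallskip

We show that it can, and we also raise the lower bound. For every fixed $\alpha>0$, Theorems~\ref{thm:upper} and~\ref{thm:lower} give
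\[
\frac{14}{5}n-O(\sqrt n)\le\ram{\cc,P_n}\le\ram{\cc_{\le\alpha n},P_n}\le\frac{27}{7}n+O(1).
\]
The range for the leading constant thus shrinks from $[2.066\ldots,3.947\ldots]$ to $[2.8,3.857\ldots]$. We do not determine the constant; in particular, we could not decide whether some other graph beats $27/7$.

\smallskip

For the upper bound we keep the graph of~\cite{BS} and, as there, scan it from left to right. We follow several partial paths at once and compare them by a potential, which reduces the proof to a one-page table that can be checked by hand. The lower bound starts from two known ideas: a vertex is useless for a blue path if all its edges are red~\cite{DKP}, or all but one~\cite{BS}, and a vertex of large degree has only two neighbours on a path~\cite{BS}. We remove vertices one after another while tracking the red components, and analyze the outcome by two discharging arguments.

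\section{Preliminaries}

All graphs are simple, and $[t]=\{1,\ldots,t\}$. For a vertex $v$ and a set of vertices $X$, let $e(v,X)$ be the number of neighbours of $v$ in $X$, and let $\Gamma(X)$ be the set of vertices outside $X$ with a neighbour in $X$. The number of vertices of a path $P$ is $|P|$. The \emph{cube} $P_N^3$ has vertex set $[N]$, with $i$ and $j$ adjacent when $1\le|i-j|\le3$. It has $3N-6$ edges for $N\ge3$.

Since $\cc_{\le\ell}\subseteq\cc$, we always have $\ram{\cc,P_n}\le\ram{\cc_{\le\ell},P_n}$. Constants implicit in the $O(\cdot)$ notation below are absolute.

\section{Upper bounds}

The main step is the following lemma.

\begin{lemma}\label{lem:cube}
Let $N\ge4$. Every red-blue colouring of the edges of $P_N^3$ without a red cycle contains a blue path on at least $7(N-4)/9+1$ vertices.
\end{lemma}

\begin{proof}
At time $t\in\{0,\ldots,N-3\}$, the edges with an end in $[t]$ are \emph{exposed}, and the \emph{window} consists of $a=t+1$, $b=t+2$, and $c=t+3$.

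A \emph{configuration} is a blue path $Q$ of exposed edges whose last vertex is in the window; a single window vertex qualifies. Its \emph{type} is the list of window vertices on $Q$, in order. We also allow $Q$ to be accompanied by a second blue path of exposed edges, disjoint from $Q$, which joins the other two window vertices. The type is then $a^*$, $b^*$, or $c^*$, according to the last vertex of $Q$. A configuration that misses $k$ vertices of $[t]$ has \emph{credit}
\[
7+2t-9k.
\]

In the step from $t$ to $t+1$, the vertex $z=t+1$ leaves the window, and its three edges to the new window are exposed. Configurations can be extended by blue edges at $z$ according to the following rules. In each rule the first type refers to the old window; the second type and the added edges refer to the new one.
\[
\begin{array}{c|l|c}
\text{edges added}&\text{change of type}&\text{change of credit}\\ \hline
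\text{none}& b\to a,\quad c\to b,\quad bc\to ab&-7\\
\text{none}& ab\to a,\quad ac\to b,\quad abc\to ab&+2\\
za& a\to a,\quad a^*\to ab,\quad b^*\to ab&+2\\
zb& a\to b,\quad ba\to ab,\quad a^*\to ba,\quad c^*\to ba&+2\\
zc& a\to c,\ \ ba\to ac,\ \ a^*\to c^*,\ \ b^*\to a^*,\ \ c^*\to b^*&+2\\
za,zb& b\to ab,\quad c\to ba&+2\\
za,zc& b\to ac,\quad c\to b^*&+2\\
zb,zc& b\to a^*,\quad c\to bc,\quad bc\to abc&+2
\end{array}
\]
Only in the first line is $z$ missed.

A \emph{link} is a set of two or three window vertices connected to each other by exposed red paths. Let $S$ be the set of vertices of the new window joined to $z$ in blue. An old link and $S$ give a new link as follows. Here ``$-$'' means that no link is claimed, and ``$\times$'' means that the step would close a red cycle.
\[
\begin{array}{c|cccccccc}
\text{old link}\ \backslash\ S&\emptyset&a&b&c&ab&ac&bc&abc\\ \hline
-&abc&bc&ac&ab&-&-&-&-\\
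ab&\times&abc&\times&\times&ac&ab&\times&-\\
ac&\times&\times&abc&\times&bc&\times&ab&-\\
bc&\times&abc&abc&\times&ab&ab&ab&ab\\
abc&\times&\times&\times&\times&abc&\times&\times&ab
\end{array}
\]

Each row of Table~\ref{tab:states} describes a \emph{state}, by a link, a number $\beta$, and two lists of types. We are in that state if the link is present, every type in the first list has a configuration of credit at least $\beta$, and every type in the second list has one of credit at least $\beta-9$. Several states may hold at once. The right part of the table names a state that holds one step later, for every $S$ not excluded by a $\times$.

\begin{table}[p]
\[
\begin{array}{r|c|r|l|l||cccccccc}
&\text{link}&\beta&\text{credit}\ge\beta&\ge\beta-9&\emptyset&a&b&c&ab&ac&bc&abc\\ \hline\hline
1&abc&0&a& & & & & &1& & &2\\
2&ab&2&a,b,c& & &1& & &5&9& &12\\
3&abc&3&b& & & & & &7& & &14\\
4&ab&3&a,b& & &1& & &5&13& &14\\
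5&ac&3&b,ab& & & &1& &7& &13&14\\ \hline
6&ac&3&ba& & & &7& &7& &14&14\\
7&bc&3&ab& & &13&13& &13&13&13&13\\
8&ab&3&b,ac,b^*& & &3& & &5&14& &14\\
9&ab&4&a,ac,b^*& & &15& & &15&15& &15\\
10&ab&4&ab,ac,b^*& & &15& & &15&15& &15\\ \hline
11&ab&4&ab,ac,a^*& & &15& & &15&15& &15\\
12&-&4&ab,ac,ba,a^*& &1&15&15&13&15&15&15&15\\
13&ab&5&a& & &1& & &16&13& &16\\
14&-&5&ab,ac& &16&16&16&16&16&16&16&16\\
15&-&6&a,b,ab& &1&18&16&13&16&17&16&16\\ \hline
16&-&7&a,b& &1&18&19&20&16&17&21&16\\
17&-&8&a,c,ac& &3&16&24&23&16&16&22&16\\
18&bc&8&a& & &1&3& &16&13&23&16\\
19&ac&9&b&a& & &1& &7& &2&14\\
20&ab&9&c&a& &1& & &6&2& &25\\ \hline
21&-&9&b,c,a^*&a&1&7&6&2&27&14&26&14\\
22&-&10&b,c,bc& &1&7&5&4&27&29&30&14\\
23&ab&10&b,c& & &1& & &6&4& &14\\
24&ac&10&b& & & &1& &7& &28&14\\
25&-&11&ba,bc,b^*&a,c&7&7&5&11&31&14&14&14\\ \hline
26&-&11&ba,bc,a^*,c^*&a&7&7&6&10&27&14&14&14\\
27&-&11&ab,ba&a&1&18&5&13&32&33&14&14\\
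28&ab&12&a^*&a& &1& & &6&13& &27\\
29&-&12&ac,b^*&ab&1&7&24&13&34&34&35&34\\
30&-&12&abc,a^*&b,ab&1&7&6&13&27&14&27&27\\ \hline
31&-&13&ab&a,ba&1&18&15&13&15&37&15&15\\
32&-&13&a,ab&b&1&18&16&13&16&37&16&16\\
33&-&13&a,ac& &3&16&24&23&16&16&36&16\\
34&-&14&b,ab&a&1&18&16&13&16&33&16&16\\
35&-&14&b,a^*&a&1&7&16&13&16&14&16&16\\ \hline
36&-&14&b,c& &16&16&16&16&16&16&16&16\\
37&-&15&a&ac&3&16&24&38&16&16&36&16\\
38&ab&17&c&b& &3& & &6&8& &14
\end{array}
\]
\caption{The states, and their successors for each set $S$. Blank entries on the right are excluded by a red cycle.\label{tab:states}}
\end{table}

Every entry follows by one application of the rules above. For example, take state 21 and $S=\{c\}$. The new link is $ab$. The rules $b\to a$ and $c\to b$ give credit at least $9-7=2$, and the rule $a\to c$ gives credit at least $0+2=2$. Hence we are in state 2.

At time $0$ the one-vertex paths $a$ and $b$ put us in state 16. By induction we are in some state at time $t=N-3$. Every state provides an unstarred configuration of nonnegative credit. This is a blue path containing a window vertex and at least $t-(7+2t)/9=7(N-4)/9$ vertices of $[t]$.
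\end{proof}

As observed in~\cite{BS}, the constant $7/9$ cannot be increased. Indeed, for each $i$ colour red all edges at $9i$ and $9i+3$ other than $\{9i,9i+1\}$ and $\{9i,9i+3\}$. The red graph is a forest, and a blue path contains only $O(1)$ of the vertices $9i$ and $9i+3$.

Long red cycles can be tolerated at little cost, which leads to the following result.

\begin{theorem}\label{thm:upper}
For all $n\ge2$ we have $\ram{\cc,P_n}<27n/7+5$. Moreover, for every integer $\ell\ge20$,
\[
\ram{\cc_{\le\ell},P_n}\le\frac{27}{7}n+O\Big(1+\frac n\ell\Big).
\]
\end{theorem}

\begin{proof}
For the first bound, apply Lemma~\ref{lem:cube} with $N=\lceil9(n-1)/7\rceil+4$.

Now suppose only that $P_N^3$ has no red cycle of length at most $\ell$. If at time $t_0$ we are in a state that claims no link, then all links claimed later are witnessed by edges exposed after $t_0$. A $\times$ in the step from $t$ to $t+1$ would therefore give a red cycle inside $\{t_0+1,\ldots,t+4\}$. So no $\times$ occurs in the next $\ell-3$ steps.

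Follow the table for $\ell-10$ steps. By inspection, at most four further steps lead either to a state without a link or to one of the states $1,2,4,9,13,20,28$. In the latter case $a$ and $b$ are linked, so the next set $S$ contains $a$, and type $a$ has a configuration of nonnegative credit. There are three possibilities.
\begin{itemize}
\item If $b\in S$, we obtain types $a$ and $b$ at once.
\item If $S=\{a\}$, we obtain type $a$ and the link $abc$, so one more step gives types $a$ and $b$.
\item If $S=\{a,c\}$, we obtain types $a$ and $c$ and the link $ab$. One more step gives types $a$ and $b$, by the rules $a\to a$ and $c\to b$.
\end{itemize}
In all cases both credits are at least $-5$. After adding a bonus of $12$ to all credits, we are in state 16, which has no link.

We repeat this until we are within six steps of time $N-3$. The bonuses total $O(N/\ell)$, so there is a blue path on $7N/9-O(1+N/\ell)$ vertices. Thus $N=9n/7+O(1+n/\ell)$ suffices. (The bonuses are at most $12$ per $10$ steps, so the path has linear length also for small $\ell$.)
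\end{proof}

\section{Lower bounds}

Throughout this section $G$ is a graph with $m\le3n$ edges and no isolated vertices such that $G\to(\cc,P_n)$. In particular, $G$ has at most $6n$ vertices. We first describe an algorithm which removes vertices that a long blue path can be forced to avoid.

\smallskip

Every vertex is \emph{live}, \emph{pruned}, or \emph{discarded}, and initially all are live. Let $H$ be the graph induced by the live vertices. Degrees, neighbours, $e(\cdot,\cdot)$, and $\Gamma$ refer to the current $H$. We maintain a forest $F\subseteq G$ on the live and pruned vertices, initially without edges, and call its components \emph{parts}. The live vertices of a part, if there are any, form a \emph{cluster}. A cluster with at least two vertices is \emph{proper}; otherwise its vertex is a \emph{singleton}.

Let $v$ belong to a cluster $C$. Edges from $v$ to $C$ are \emph{inner}, and the other edges at $v$ are \emph{outer}. Put $i(v)=e(v,C)$. We call $v$ \emph{blocked} if
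\[
i(v)+\sum_{D\ne C}\max\{e(v,D)-1,0\}\ge2,
\]
where $D$ runs over the other clusters, and \emph{free} otherwise. So a blocked singleton has three neighbours in one cluster, or two neighbours in each of two clusters.

The vertices that are not live are divided into \emph{pieces}, each of which may \emph{hang} from one vertex. The \emph{descendants} of $v$ are the vertices of the pieces hanging from $v$, together with their descendants. A live vertex is \emph{heavy} if it has at least $\sqrt n$ descendants. Distinct live vertices have no common descendant, so at most $6\sqrt n$ vertices are heavy at any time. There are two operations.

\smallskip

\textbf{Pruning.} Let $v$ be free and not heavy. If $v$ has neighbours, choose one of them, its \emph{parent}, so that $v$ and its other neighbours lie in distinct clusters. This is possible since $v$ is free. Add the edges from $v$ to those other neighbours to $F$. The vertex $v$ becomes pruned and forms a piece, which hangs from its parent if it has one. We write $d(v)$ for the degree of $v$ just before it is pruned.

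\smallskip

\textbf{Discarding.} Let $R$ be a union of parts with $|R|\le\sqrt n$. Suppose that its set $Y$ of live vertices is nonempty, has no heavy vertex, and satisfies $|\Gamma(Y)|\le2$. All vertices of $R$ become discarded and are deleted from $F$. They now form a single piece; formerly pruned vertices keep their parents but cease to be separate pieces. If $\Gamma(Y)\ne\emptyset$, the new piece hangs from a vertex of $\Gamma(Y)$. If $\Gamma(Y)$ has a second vertex, that vertex becomes the parent of all its neighbours in $Y$.

\begin{lemma}\label{lem:colour}
After any sequence of operations, let $F'\subseteq E(H)$ be such that $F\cup F'$ is acyclic. Then $H-F'$ contains a path on at least $n-6\sqrt n$ vertices.
\end{lemma}

\begin{proof}
Colour red the edges of $F\cup F'$ and the edges from discarded vertices to their parents. Colour all other edges of $G$ blue. A red cycle would contain a discarded vertex; let $v$ be one that ceased to be live first. One of the two cycle edges at $v$ does not lead to the parent of $v$, so $v$ is the parent of another discarded vertex on the cycle. That vertex ceased to be live before $v$, a contradiction. Hence there is a blue $P_n$.

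By the description of the operations, each blue edge outside $H$ lies within a piece or joins a piece to the vertex from which it hangs. That vertex was live when the piece was created, so the hanging relation has no cycles. Consequently every vertex separates its descendants from the rest of the blue graph. A vertex has fewer than $\sqrt n$ descendants when it ceases to be live, and gains none afterwards. A blue path avoiding $H$ lies within one piece and the descendants of at most two vertices of that piece, so it has at most $3\sqrt n$ vertices. The live vertices of the blue $P_n$ are consecutive on it, and the lemma follows.
\end{proof}

The algorithm has two stages. In the \emph{first stage} we discard, and prune vertices of degree at most $4$, for as long as possible. In the \emph{second stage} we do the same with degree at most $5$.

For a pruned vertex $v$, let $\gamma(v)=4-d(v)$ if $d(v)\ge1$, and $\gamma(v)=2$ if $d(v)=0$. For a cluster $C$, let $g(C)$ be the sum of $\gamma(v)$ over the pruned vertices of its part. Pruning a vertex of degree $d\ge1$ merges $d$ clusters and removes one vertex. By induction, the sum of $d(v)$ over the pruned vertices of the part of $C$ is therefore $2(|C|-1)+g(C)$. These numbers count distinct edges outside $H$, so
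\begin{equation}\label{eq:count}
2m\ge\sum_{v\in V(H)}\deg(v)+\sum_{C\text{ proper}}\big(4|C|-4+2g(C)\big).
\end{equation}
In the first stage $g(C)\ge0$. Moreover, $g(C)\ge1$ if $|C|$ is even, since $g(C)=0$ forces $d(v)=4$ for every pruned vertex of the part.

For a proper cluster $C$, let $C^+$ consist of $C$ and the singletons of degree $3$ that have all their neighbours in $C$. Note that $\Gamma(C^+)\subseteq\Gamma(C)$. Given a path $P$ in $H$, call a cluster $C$ \emph{exceptional} if
\begin{itemize}
\item it contains a heavy vertex or an end of $P$, or
\item it is proper, and $C^+$ contains an end of $P$ or $|\Gamma(C^+)|\le2$.
\end{itemize}
The other clusters are \emph{ordinary}. At the end of either stage only $O(\sqrt n)$ clusters are exceptional. Indeed, the sets $C^+$ are pairwise disjoint unions of clusters. If one of them has at most two neighbours and cannot be discarded, then it contains a heavy vertex or its parts have more than $\sqrt n$ vertices in total.

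We now prove one inequality for each stage. The first has a weaker leading term, but leaves a surplus in every ordinary proper cluster.

\begin{lemma}\label{lem:first}
At the end of the first stage, let $P$ be a path in $H$ and let $Z\subseteq V(H)\setminus V(P)$. There are numbers $\sigma(C)\ge0$, one for each cluster, such that
\[
2m\ge5|P|+\sum_{v\in Z}\deg(v)+\sum_C\sigma(C)-O(\sqrt n),
\]
and every ordinary cluster $C$ satisfies the following:
\begin{enumerate}
\item[(i)] $\sigma(C)\ge1$ if $C=\{h\}$, where $h\notin Z$ and $\deg(h)\ge6$;
\item[(ii)] $\sigma(C)\ge3/2$ if $C$ is proper;
\item[(iii)] $\sigma(C)\ge3$ if $C$ is proper and contains a vertex $h\notin Z$ with $\deg(h)\ge6$ and $i(h)\le1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Give each vertex a charge equal to its degree. Whenever $vx$ is an edge of $P$, with $v$ in a cluster $C$ such that $x\notin C$ and $e(x,C)\ge2$, let $v$ pay $x$. The amount is $1$ if $x$ is a singleton with $e(x,C)\ge3$, and $1/2$ otherwise. Let $w(v)$ be the resulting charge. Set $\tau(v)=5$ on $P$, $\tau(v)=\deg(v)$ on $Z$, and $\tau(v)=0$ elsewhere.

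For a singleton $v$, put $\sigma(\{v\})=w(v)-\tau(v)$. For a proper cluster $C$ and $v\in C$, put
\[
\val(v)=w(v)+4-\tau(v),\qquad W=\sum_{v\in C}\val(v),\qquad \sigma(C)=W-4+2g(C).
\]
Then~\eqref{eq:count} reads $2m\ge\sum_v\tau(v)+\sum_C\sigma(C)$.

Singletons never pay. An ordinary singleton on $P$ of degree at most $4$ is blocked, so it receives $2$ if its degree is $3$, and at least $1$ if its degree is $4$. Thus $\sigma\ge0$ for ordinary singletons, and (i) holds.

Let $v$ be a vertex of a proper cluster that is not heavy. If $v$ is not on $P$, then $\val(v)\ge4$. Otherwise $\val(v)=w(v)-1$, and we have these bounds.
\begin{enumerate}
\item[(a)] If $\deg(v)\ge5$, then $\val(v)\ge\deg(v)-3\ge2$.
\item[(b)] If $i(v)\ge2$, then $\val(v)\ge1$, counting only two inner edges.
\item[(c)] If $\deg(v)\le4$ and $i(v)\le1$, then $\val(v)\ge2$.
\end{enumerate}
To see (c), note that $v$ is blocked. So at least three of its edges are inner or lead to a cluster $D$ with $e(v,D)\ge2$. Along each of these edges, $v$ receives at least as much as it pays.

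Heavy vertices have value at least $-1$. Hence the negative numbers $\sigma(C)$ of exceptional clusters sum to $-O(\sqrt n)$, and we may reset $\sigma(C)=0$ for all exceptional clusters. It remains to show, for an ordinary proper cluster $C$, that
\begin{equation}\label{eq:W}
W+2g(C)\ge11/2,\qquad\text{and}\qquad W+2g(C)\ge7\ \text{ in the situation of (iii).}
\end{equation}
In (iii) we have $\val(h)\ge3$ if $h$ is on $P$, and $\val(h)\ge10$ otherwise. If some vertex of $C$ is not on $P$, then it has value at least $4$ and the others have total value at least $2$, so~\eqref{eq:W} follows. Assume from now on that $C\subseteq V(P)$.

Suppose that $i(v)\ge2$ for all $v\in C$, so that (iii) does not apply. Each $x\in\Gamma(C)$ receives at most $e(x,C)-1$ from $C$. Therefore $W\ge|C|+|\Gamma(C)|\ge6$, as needed.

Otherwise, (a)--(c) give $W\ge|C|+j$, where $j\ge1$ is the number of $v\in C$ with $i(v)\le1$. In (iii) they give $W\ge|C|+j+1$. Since $g(C)\ge1$ for even $|C|$, this proves~\eqref{eq:W} unless $C$ induces a path on three vertices. Let that path be $u_1u_2u_3$. Call a singleton adjacent to all three of its vertices an \emph{apex}. Only an apex can be paid $1$ by a vertex of $C$.

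\smallskip

\textbf{Case 1:} an end, say $u_1$, has degree at least $5$. (In (iii), take $u_1=h$.) Bounds (a)--(c) give $W\ge\deg(u_1)$, so it suffices to gain one more unit. We gain it if $u_1$ pays at most $1$ in total. So let $x$ be an apex with $xu_1\in E(P)$. We also gain it if some apex is joined to $u_2$ by an edge outside $P$. Otherwise every apex is a neighbour of $u_2$ on $P$. As $P$ has no $4$-cycle, each of $u_1,u_3$ then pays at most $3/2$, which gains $1/2$ at $u_1$. If $\deg(u_3)\ge5$, we gain $1/2$ at $u_3$ too. If $\deg(u_3)\le4$, we gain $1$ from the edge $xu_3$, which is not on $P$ and was not counted in (c).

\smallskip

\textbf{Case 2:} both ends have degree at most $4$. Then (iii) does not apply. As $W\ge5$ is a multiple of $1/2$, we only need to exclude $W=5$, in which case (b) and (c) are equalities. There is no apex, since one of its edges to $C$ would lie outside $P$ and add $1$ to $W$. So every outer edge leaves at least $1/2$ at its end in $C$. It follows that $u_2$ has no outer edge, and each of $u_1,u_3$ has exactly two, both leading to one cluster. Thus $P$ contains a subpath $xu_1u_2u_3y$. The vertex $u_1$ receives $1/2$ from $x$, and by equality it must pay this back. Hence $x$ is also adjacent to $u_3$. Likewise $y$ is adjacent to $u_1$. But then $\Gamma(C)=\{x,y\}$, although $C$ is ordinary.
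\end{proof}

The second inequality has a better leading term, but loses a little for every proper cluster. For such a cluster, let $\delta(C)=1$ if all its vertices are blocked, and $\delta(C)=2$ otherwise.

\begin{lemma}\label{lem:second}
At the end of the second stage there is a set $F'\subseteq E(H)$, with $F\cup F'$ acyclic, such that every path $P$ in $H-F'$ satisfies
\[
2m\ge6|P|+\sum_{C\text{ proper}}\big(2g(C)-\delta(C)\big)-O(\sqrt n).
\]
\end{lemma}

\begin{proof}
For each blocked vertex $v$ and each cluster $D$ not containing $v$, fix an integer \emph{demand} $q(v,D)$ so that
\[
0\le q(v,D)\le\max\{e(v,D)-1,0\},\qquad \sum_Dq(v,D)=\max\{2-i(v),0\}.
\]
An edge from $v$ to $D$ is \emph{idle} for $v$ if $q(v,D)=0$. A blocked singleton has at least three edges that are not idle.

Each blocked singleton of degree at most $5$ picks an idle edge. If it has none, it picks an edge to a blocked vertex, if there is one. Once the parts are contracted, the cycles formed by picked edges are disjoint and pass through singletons only, so their edges are idle for both ends. Delete one edge from each such cycle, and let $F'$ consist of the remaining picked edges. Then $F\cup F'$ is acyclic. Each vertex that picked an idle edge still has an idle edge in $F'$, and all other picks belong to $F'$.

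Let $P$ be a path in $H-F'$, and give each vertex a charge equal to its degree. An edge $vx$ is \emph{available to} $v$ if $x$ is blocked or $vx\in E(P)$. A blocked vertex $v$ takes one unit along each of $q(v,D)$ available edges to $D$, or along all of them if there are fewer. For two kinds of blocked singletons $v$ in the interior of $P$, this rule is replaced by the following.
\begin{itemize}
\item Let $\deg(v)=3$. If $v$ has a blocked neighbour, then by the choice of $F'$ all its edges are available, and it takes $1$ along each. Otherwise it takes $3/2$ along each of its two edges on $P$.
\item Let $\deg(v)=4$, with two positive demands and no blocked neighbour. Then $v$ takes $1$ along each of its two edges on $P$.
\end{itemize}
Let $w$ be the resulting charge. Singletons never pay. Free vertices receive nothing, and pay only along $P$.

We claim that $w(v)\ge6$ for every ordinary singleton $v$ on $P$. We may assume that $\deg(v)\le5$, so that $v$ is blocked, and that neither special rule applies. If $\deg(v)=5$, then at most one idle edge of $v$ lies outside $F'$. So one of its edges on $P$ is not idle, and $v$ receives at least $1$. If $\deg(v)=4$ and $q(v,D)=2$, then both its edges on $P$ lead to $D$, and $v$ receives $2$. In the remaining case $v$ has two edges to each of two clusters. One of these edges is in $F'$ and leads to a blocked vertex, so $P$ uses an edge from $v$ to the other cluster. Both demands are met, which proves the claim.

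Now let $v$ belong to a proper cluster. Suppose first that $v$ is blocked. Let $f(v)$ be its total unmet demand, and let $r(v)$ be the number of outer edges along which it pays nothing. It pays at most $1$ along any edge, so
\begin{equation}\label{eq:blocked}
w(v)-2\ge r(v)-f(v).
\end{equation}
If $f(v)>0$, then the bound on the demands shows that at least $f(v)+1$ outer edges are unavailable to $v$. They lead to free vertices, and so are counted by $r(v)$. In particular, $w(v)\ge2$.

If $v$ is free and not heavy, then $\deg(v)\ge6$ and so $w(v)\ge3$. In fact $w(v)\ge4$ unless $v$ makes a payment of $3/2$, and in that case its cluster has at least three free vertices. Finally, a free heavy vertex has $w(v)\ge-3$.

By these bounds, the exceptional clusters cost $O(\sqrt n)$ in total, and ordinary clusters disjoint from $P$ cost nothing. In view of~\eqref{eq:count}, it remains to prove that
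\begin{equation}\label{eq:cluster}
\sum_{v\in C}(w(v)-2)\ge4-\delta(C)
\end{equation}
for every ordinary proper cluster $C$ that meets $P$. If $C$ has a free vertex, this follows from the last two paragraphs. So let all vertices of $C$ be blocked.

No special rule applies to a vertex $x\in\Gamma(C^+)$. Hence $x$ has an edge to $C$ along which it receives nothing. If all demands of the vertices of $C$ are met, then~\eqref{eq:blocked} shows that the sum in~\eqref{eq:cluster} is at least $|\Gamma(C^+)|\ge3$.

Otherwise, the edges unavailable to their ends in $C$ contribute at least $1+\sum_{v\in C}f(v)$ to $\sum_{v\in C}r(v)$. It suffices to find two available edges that also contribute. Let $x$ precede the first vertex of $P$ in $C^+$, and let $y$ follow the last. These are distinct vertices of $\Gamma(C^+)$. If $x$ is free, take its edge to $C$ on $P$. If $x$ is blocked, take any edge to $C$ along which it receives nothing. Do the same for $y$. Both edges are available to their ends in $C$, and~\eqref{eq:cluster} follows.
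\end{proof}

A suitable combination of the two inequalities cancels the losses against the surpluses.

\begin{theorem}\label{thm:lower}
We have
\[
\ram{\cc,P_n}\ge\frac{14}{5}n-O(\sqrt n).
\]
\end{theorem}

\begin{proof}
It is enough to consider a graph $G$ as above. Run both stages and take $F'$ from Lemma~\ref{lem:second}. By Lemma~\ref{lem:colour}, there is a path $P$ in $H-F'$ with $|P|\ge n-6\sqrt n$. This path was also present at the end of the first stage. Apply Lemma~\ref{lem:first} to it, with $Z$ the set of vertices pruned during the second stage. At the end of the first stage each $v\in Z$ had degree at least $d(v)$.

For a final proper cluster $C$, let $R_C$ be its part, which is a union of parts from the end of the first stage. Let $s(C)$ be the sum of $\sigma(C')$ over the first-stage clusters $C'\subseteq R_C$. Vertices pruned in the first stage have $\gamma(v)\ge0$, and those in $Z$ satisfy $6\gamma(v)+2d(v)\ge4$. Adding twice the inequality of Lemma~\ref{lem:first} to three times that of Lemma~\ref{lem:second}, we obtain
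\[
10m\ge28|P|+\sum_{C\text{ proper}}\big(4|Z\cap R_C|+2s(C)-3\delta(C)\big)-O(\sqrt n).
\]
Every summand is at least $-6$. For all but $O(\sqrt n)$ of them, $C$ and all first-stage clusters in $R_C$ are ordinary. We show that these summands are nonnegative. Note that if $\delta(C)=2$, then $C$ contains a free vertex $h$. It satisfies $h\notin Z$ and $i(h)\le1$, and its degree is at least $6$ at the end of both stages.

\smallskip

\textbf{Case 1:} $Z\cap R_C=\emptyset$. Then $C$ was already a cluster at the end of the first stage. Lemma~\ref{lem:first}(ii) and (iii) give $2s(C)\ge3\delta(C)$.

\smallskip

\textbf{Case 2:} $Z\cap R_C\ne\emptyset$. If $\delta(C)=1$, the summand is at least $4-3$. If $\delta(C)=2$, then Lemma~\ref{lem:first}(i) or (ii), applied to the first-stage cluster of $h$, gives $s(C)\ge1$. The summand is then at least $4+2-6$.

\smallskip

Therefore $10m\ge28n-O(\sqrt n)$, as required.
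\end{proof}

\end{document}
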